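# One charging argument for the greedy minimum-entropy coupling bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compton, Katz, Qi, Greenewald and Kocaoglu proved that the entropy of the greedy coupling exceeds the profile lower bound by at most $(\log_2 e)/e\approx0.53$ bits for two marginals, and by at most $(1+\log_2 e)/2\approx1.22$ bits for any number of marginals. They used a different argument for each bound. We derive both from one elementary inequality, with a self-contained proof of about a page. The inequality has a parameter $\theta$, and the two bounds are the cases $\theta=0$ and $\theta=1/2$. Taking $\theta=1/3$ improves $1.22$ to $1.157$.

## 1. Statement and previous work

Entropy is measured in nats unless bits are specified. We write $x^+=\max(x,0)$.

Let $p_1,\dots,p_m$ be finitely supported probability distributions, which we call *rows*. An *atom* of a distribution is a point of its support, and its *size* is its probability. A *coupling* is a joint distribution with marginals $p_1,\dots,p_m$. Let $\mathrm{OPT}$ be the least entropy of a coupling.

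**The greedy coupling [2].** Each atom has a *residual*, initially equal to its size. Step $t$ selects an atom of largest residual in each row, breaking ties arbitrarily. Let $g_t$ be the smallest of these $m$ residuals. The step assigns probability $g_t$ to the selected tuple and *cuts* each selected atom, that is, subtracts $g_t$ from its residual. The algorithm stops when all residuals are zero.

All rows always have the same total residual, and every step empties one of the atoms it cuts. So the algorithm terminates, never repeats a tuple, and produces a coupling $G$ with atom sizes $g_1,g_2,\dots$, where $\sum_t g_t=1$.

**The profile bound [1, 3].** For a distribution $p$ and $y>0$, let $F_p(y)$ be the total size of the atoms of $p$ that have size at most $y$. Put

$$
F(y)=\max_i F_{p_i}(y),\qquad L=\int_0^1F(y)\,\frac{dy}{y}.
$$

The number $L$ is the profile entropy of [1]. There it is defined as $\int_0^1\ln(1/Q(x))\,dx$, where the profile $Q(x)$ is the minimum over $i$ of the "sketches" $\min\{y:F_{p_i}(y)\ge x\}$. Since $Q(x)\le y$ exactly when $x\le F(y)$, both expressions equal $\int_0^1\!\int_0^1\mathbf 1[x\le F(y)]\,dx\,dy/y$.

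**Theorem.** *We have $L\le \mathrm{OPT}\le H(G)$, and:*

**(a)** *for $m=2$,*
$$H(G)-L\le \frac1e\qquad\Big(=\frac{\log_2e}{e}\approx0.531\text{ bits}\Big);$$

**(b)** *for every $m$,*
$$H(G)-L\le \frac{1+\ln2}{2}\qquad\Big(=\frac{1+\log_2e}{2}\approx1.221\text{ bits}\Big);$$

**(c)** *for every $m$,*
$$H(G)-L\le \frac{2+\ln(3/2)}{3}\qquad(\approx1.157\text{ bits}).$$

**Previous work.** The greedy algorithm is due to Kocaoglu, Dimakis, Vishwanath and Hassibi [2]. Rossi [4] showed that it is within one bit of optimal for $m=2$. Compton [5] showed that it is within $\log_2e\approx1.44$ bits for all $m$. The lower bound $L\le\mathrm{OPT}$ is due to Compton et al. [1] and, independently, to Shkel and Yadav [3].

Parts (a) and (b) are the main results of [1], Theorems 4.1 and 4.2. To my knowledge they are the best previous guarantees for greedy in these two settings, and no simpler proofs have appeared. The techniques of [1] were later extended to Rényi entropy; see the account in [6, Section I-B]. Other algorithms give approximation schemes, for fixed $m$ (Compton [6]) and for arbitrary $m$ (Wang [7]). Those results do not bound $H(G)-L$. Wang [7, Lemma 2.1] also gives a short threshold analysis of greedy, whose estimate leads to the weaker constant of $1.44$ bits.

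**What is new.** We give a single short proof of (a) and (b), and it also yields the stronger bound (c). The idea is to split each residual at a fixed fraction of the atom's size and to charge the excess to the last step that cut the atom. The proof uses no outside results.

## 2. Proof of the theorem

An atom of size $a$ contributes $a\ln(1/a)=\int_a^1a\,dy/y$ to the entropy. Hence

$$
H(p)=\int_0^1F_p(y)\,\frac{dy}{y}. \tag{1}
$$

Any coupling $C$ divides each atom of $p_i$ into pieces no larger than that atom. So $F_C\ge F_{p_i}$ for every $i$, and (1) gives $H(C)\ge L$. This proves $L\le\mathrm{OPT}\le H(G)$.

### The charging inequality

Fix $\theta\in[0,1]$. Given $y>0$, pause the algorithm just before the first step with $g_t\le y$, or at the end if there is no such step. Consider the first row whose largest residual is smallest. By the greedy rule, **every residual in this row is at most $y$**. These residuals sum to at least $F_G(y)$, because all steps with $g_t\le y$ are still to come.

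For each atom of this row, with size $a$ and residual $r$, split the residual into a lower and an upper part:

$$
r=\min(r,\theta a)+(r-\theta a)^+.
$$

We add up these parts in three groups.

1. *Lower parts.* Each is at most
$$\min(y,\theta a)=\int_0^\theta a\,\mathbf 1[a\le y/u]\,du.$$
So they total at most $\int_0^\theta F(y/u)\,du$.

2. *Upper parts of atoms not yet cut.* These atoms have $a=r\le y$. So their upper parts total at most $(1-\theta)F(y)$.

3. *Upper parts of atoms already cut.* Charge each to the last step before the pause that cut the atom. A step cuts only one atom of the row, so it is charged at most once. Let $e_t(y)$ be the charge to step $t$, or $0$ if there is none. This is a step function of $y$.

Therefore

$$
F_G(y)\le\int_0^\theta F(y/u)\,du+(1-\theta)F(y)+\sum_te_t(y). \tag{2}
$$

Since $F=1$ on $[1,\infty)$, substituting $z=y/u$ gives $\int_0^1F(y/u)\,dy/y=L+\ln(1/u)$ for $0<u\le1$. Integrating (2) over $(0,1]$ against $dy/y$, we obtain

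$$
\boxed{\;H(G)-L\le\int_0^\theta\ln\frac1u\,du+\sum_tE_t,
\qquad E_t=\int_0^1e_t(y)\,\frac{dy}{y}.\;} \tag{3}
$$

Suppose that $e_t(y)>0$. The charged atom has not been cut since step $t$, so its residual $r$ is the one that step $t$ left in it. Its size is at least $r+g_t$. Also $g_t>y$, because step $t$ precedes the pause. Thus

$$
r\le y<g_t\qquad\text{and}\qquad 0<e_t(y)\le r-\theta(r+g_t). \tag{4}
$$

### Three choices of $\theta$

**(a) Take $\theta=0$, with $m=2$.** Step $t$ empties one of the two atoms it cuts. Let $r_t$ be the residual it leaves in the other. By (4), $e_t(y)\le r_t\,\mathbf 1[r_t\le y<g_t]$. So $E_t=0$ unless $0<r_t<g_t$, and in that case

$$
E_t\le r_t\ln\frac{g_t}{r_t}\le\frac{g_t}{e},
$$

using $\ln x\le x/e$. Since $\sum_tg_t=1$, inequality (3) gives $H(G)-L\le1/e$.

**(b) Take $\theta=1/2$.** Now (4) is impossible, since it requires both $r<g_t$ and $(r-g_t)/2>0$. So every charge is zero, and (3) gives

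$$
H(G)-L\le\int_0^{1/2}\ln\frac1u\,du=\frac{1+\ln2}{2}.
$$

**(c) Take $\theta=1/3$.** By (4), a positive charge is at most $(2y-g_t)/3$ and occurs only for $g_t/2<y<g_t$. Hence

$$
E_t\le\int_{g_t/2}^{g_t}\frac{2y-g_t}{3y}\,dy=\frac{1-\ln2}{3}\,g_t.
$$

Then (3) gives

$$
H(G)-L\le\frac{1+\ln3}{3}+\frac{1-\ln2}{3}=\frac{2+\ln(3/2)}{3}.\qquad\blacksquare
$$

## 3. Comparison with the original proofs

For two marginals, [1, Appendix B] uses a potential function: the entropy produced so far plus the profile entropy of the current residuals. This requires profiles of partial distributions. It also requires piecewise formulas for how both inverse sketches change in one step, and a three-case bound on the change in their maximum. In our proof the profile of the input is the only one that appears, and there is no potential to update. The special fact needed about $m=2$ is that a step leaves at most one of its selected atoms nonempty.

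For general $m$, [1, Appendix C] starts a separate argument with three lemmas. It bounds the remaining mass by a three-case function, inverts that function to bound the next greedy step, and uses monotonicity of the steps to compare the result with the sketch of $G$. It then evaluates the resulting integral using Dirac derivatives of step functions and integration by parts. Our proof needs no inversion, differentiation or monotonicity of the steps. Part (b) is the case of the same inequality (3) in which nothing is charged.

Several ingredients are inherited:

- The integral formula for $L$ and the proof of $L\le\mathrm{OPT}$ are in [1, 3].
- Examining a row whose residuals are all below a threshold is done in [1, Section 4.2] and [7, Lemma 2.1].
- At $\theta=1/2$, our bound for one atom, $\min(y,a/2)+(a/2)\mathbf 1[a\le y]$, equals the three-case function of [1].
- The expression $r_t\ln(g_t/r_t)$ appears in [1] as the bound on the increase of the potential.

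The split at $\theta a$ and the charge to the last cut are what join the two results. They also explain the improvement in (c): for $0<\theta<1/2$, a residual is paid for partly by the atom's size and partly by its last cut.

## 4. Further consequences

The theorem is fully proved above. We add two short deductions showing that the same inequality recovers the supplementary guarantees of [1] for small $m$ and for power costs.

**Corollary 1 (small $m$).** *Define $c_1=0$ and $c_{k+1}=e^{c_k-1}$. Then $H(G)-L\le c_m$.*

*Proof.* Take $\theta=0$ and fix a step $t$. Among the residuals that it leaves in the atoms it cuts, let $s_1\le\dots\le s_k$ be those in $(0,g_t)$. Then $k\le m-1$. Put $s_{k+1}=g_t$. By (4), $e_t\le s_j$ on $[s_j,s_{j+1})$, and $e_t=0$ outside these intervals. Hence

$$
E_t\le\sum_{j=1}^ks_j\ln\frac{s_{j+1}}{s_j}\le c_{k+1}g_t.
$$

The second inequality follows by summing over $j$ the bound

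$$
c_js_j+s_j\ln\frac{s_{j+1}}{s_j}
=s_j\ln\frac{e^{c_j}s_{j+1}}{s_j}
\le c_{j+1}s_{j+1},
$$

which again uses $\ln x\le x/e$. Since $e^{c-1}\ge c$, we have $c_{k+1}\le c_m$. Now apply (3). $\blacksquare$

In bits, $c_2,\dots,c_9$ are approximately

$$
0.53,\quad0.77,\quad0.90,\quad0.99,\quad1.06,\quad1.10,\quad1.14,\quad1.17.
$$

These are the values tabulated in [1, Appendix D]. Part (c) improves the guarantees of [1] for every $m\ge9$.

**Corollary 2 (power costs).** *Let $0<\alpha<1$. Let $K(p)$ be the sum of $a^\alpha$ over the atom sizes $a$ of $p$, and let $K^*$ be the minimum of $K$ over all couplings. Then*

$$
K(G)\le\Big(\frac12+\frac1{\alpha2^\alpha}\Big)K^*.
$$

*For $m=2$ we also have $K(G)\le K^*/(1-\rho)$, where $\rho=\max_{0\le s\le1}(s^\alpha-s)<1$.*

*Proof.* Put $w(y)=(1-\alpha)y^{\alpha-2}$, so that $K(p)=\int_0^\infty F_p(y)w(y)\,dy$. Since $F\le F_C$ for every coupling $C$, we have

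$$
\int_0^\infty F(y/u)w(y)\,dy=u^{\alpha-1}\int_0^\infty F(y)w(y)\,dy\le u^{\alpha-1}K^*.
$$

Integrate (2) against $w$ over $(0,\infty)$. With $\theta=1/2$ the charges vanish, which gives the first bound. With $\theta=0$ and $m=2$, step $t$ contributes only if $0<r_t<g_t$, and then contributes at most

$$
r_t\big(r_t^{\alpha-1}-g_t^{\alpha-1}\big)\le\rho\,g_t^\alpha.
$$

Thus $K(G)\le K^*+\rho K(G)$. $\blacksquare$
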